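# Electrical and thermal coefficients from one Joule heating experiment on arbitrary, possibly disjoint, boundary patches

Claude

*Autonomous unpublished manuscript*

**Abstract.** A voltage is applied on an open subset of the boundary of a body, and the resulting flux of Joule heat is recorded on another. We prove that one such experiment, of arbitrarily short duration, determines the body, its anisotropic electrical and thermal conductivities, and its heat capacity, up to the natural invariances. The coefficients are smooth, the dimension is any $n\ge2$, and the two sets may be arbitrarily small and far apart. When the sets coincide, we also treat bounded measurable electrical conductivities.

## 1. Introduction

### 1.1 The model

A *body* is a compact connected smooth manifold $M$ of dimension $n\ge 2$ with nonempty boundary, together with an electrical conductivity $\gamma$, a thermal conductivity $A$, and a volumetric heat capacity $\rho$ (denoted $\kappa^{-1}$ in [KLS]). In coordinates, $\gamma$ and $A$ are real symmetric uniformly positive matrices, and $\rho>0$. They transform so that $\gamma\nabla u\cdot\nabla v\,dx$, $A\nabla u\cdot\nabla v\,dx$ and $\rho\,dx$ are invariant. Throughout, $\rho$ and $A$ are smooth and $\gamma$ is at least bounded and measurable. We write $M^\circ$ for the interior.

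For a boundary voltage $f$, define the potential $u_f$ and the power density $H_f$ by
$$\nabla\cdot\gamma\nabla u_f=0,\qquad u_f|_{\partial M}=f,\qquad H_f=\gamma\nabla u_f\cdot\nabla u_f .$$
A time-dependent voltage produces a temperature $\psi$:
$$\rho\,\partial_t\psi=\nabla\cdot A\nabla\psi+H_{f(t)},\qquad \psi|_{\partial M}=0,\qquad\psi|_{t=0}=0 .$$
We measure the heat flux $\nu\cdot A\nabla\psi\,dS$, a density on $\partial M$.

Voltages are supported in a nonempty open set $\Gamma\subset\partial M$. The flux is recorded on a nonempty open set $S\subset\partial M$. When two bodies are compared, $\Gamma\cup S$ is identified with an open subset of both boundaries. The bodies are **equivalent** if there are a diffeomorphism $\Phi:M_1\to M_2$, equal to the identity on $\Gamma\cup S$, and a constant $c>0$ such that
$$\gamma_2=\Phi_*\gamma_1,\qquad \rho_2=c\,\Phi_*\rho_1,\qquad A_2=c\,\Phi_*A_1 .$$
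Equivalent bodies give the same measurements. For the constant, note that $(\rho,A,\psi)\mapsto(c\rho,cA,\psi/c)$ preserves both the heat equation and the flux.

### 1.2 Known results

Krupchyk, Lassas and Siltanen [KLS] treated a known domain in $\mathbb R^n$, $n\ge3$, with smooth scalar $\gamma$ and $\Gamma=S=\partial M$, using all voltages and all times. Chang [Ch] treated smooth anisotropic $\gamma$ in planar domains, again with full data. The arXiv statements of both theorems omit the constant $c$ and must be read modulo this scaling. In [KLS] the omission comes from Proposition A.1, whose data are invariant under $A\mapsto cA$.

Both proofs first obtain the electrical Dirichlet-to-Neumann map from the total heat flux, and then solve Calderón's problem. The recently announced solution of the smooth anisotropic Calderón problem from one patch [O1] extends this recovery of $\gamma$. That route still needs the heat flux on the whole boundary. For bounded measurable conductivities in dimension three, nonuniqueness in Calderón's problem has been announced in [O2].

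For disjoint sets, the uncoupled problems behave badly. Uniqueness fails for the anisotropic Calderón problem [DKN]. For the wave equation, and the corresponding spectral data, it is known when the closures of the sets meet [LO1] or under a lower bound on eigenfunctions [LO2]. For the interior version on closed manifolds, Ylinen [Y] found the sharp power-type bound and gave counterexamples without it.

### 1.3 New results

Fix $T>0$. Choose a sequence $(f_i)$ that is sequentially dense in $C_c^\infty(\Gamma)$, times $0<t_1<t_2<\cdots$ tending to $T$, and nonzero functions $\chi_i\in C_c^\infty(t_{2i-1},t_{2i})$, as small as we please. Put
$$f_*(t,x)=\sum_i\chi_i(t)f_i(x),\qquad \mathcal I=\bigcup_i\,(t_{2i},t_{2i+1})\subset(0,T).$$
This voltage does not depend on the body.

**Theorem 1.** *Let $n\geq 2$, and let $\Gamma$ and $S$ be arbitrary nonempty open boundary sets. Two bodies with smooth coefficients give the same heat flux on $\mathcal I\times S$ for the single voltage $f_*$ if and only if they are equivalent.*

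There is no geometric or spectral hypothesis, and no coefficient is assumed known anywhere. The proof uses neither a uniqueness theorem for Calderón's problem nor the boundary control method.

For rough $\gamma$ we use the following unique continuation property.

**(UC)** Let $W\subset M$ be relatively open, connected, and meet $\Gamma$. If $z\in H^1_0(M)$ satisfies $\int\gamma\nabla z\cdot\nabla v=0$ for all $v\in C^\infty(M)$ supported in $W\cap(M^\circ\cup\Gamma)$, then $z=0$ in $W$.

By extending $z$ by zero across $\Gamma$, one sees that (UC) holds for Lipschitz $\gamma$ [AKS], and for every bounded measurable $\gamma$ when $n=2$ [Al]. In Section 8 we show that it holds for Baire-generic bounded measurable $\gamma$ in every dimension.

**Theorem 2.** *Let $S=\Gamma$. The conclusion of Theorem 1 holds for bounded measurable anisotropic $\gamma_1,\gamma_2$, provided that one of them satisfies (UC).*

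**Corollary.** *In either theorem, let $M_1=M_2$ be the closure of a domain in $\mathbb R^n$. Suppose that $\gamma_1,\gamma_2$ are scalar, or that $A_1,A_2$ are scalar. Then equal measurements imply $\gamma_2=\gamma_1$ and $(\rho_2,A_2)=c(\rho_1,A_1)$.*

We do not settle whether (UC) can be dropped when $n\ge3$, or whether Theorem 2 holds for disjoint sets.

### 1.4 Method

Waves sent from $S$ turn the data into approximate local identities $\int aH^1_f\approx\int(\mathcal Ra)H^2_f$, where $\mathcal R$ intertwines the two thermal operators. We construct two potentials whose gradients are almost proportional, with a nonconstant ratio $\Psi$. Testing the identities on them forces a sign on the "variance"
$$\mathcal R|\Psi|^2-|\mathcal R\Psi|^2/\mathcal R1 .$$
Its first three Taylor coefficients at the wave front give the thermal metric, a boundary normalization, and a conformal Killing system for the remaining thermal coefficient.

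Several tools are classical: Hadamard's progressing waves, formal transmutation operators, and Lax–Malgrange Runge approximation. Concentrating solutions go back to [KV]. Encoding many inputs in one by time analyticity appears in [HLYZ], and continuing an isometry through an embedding appears in [LTU]. Recovery of regular anisotropic conductivities from interior power densities is treated in [MB]; Section 3 gives a different argument that works for measurable coefficients.

## 2. Preliminaries

Define a metric $g$ and functions $m>0$, $q$, $h_f$ by
$$g=\rho A^{-1},\qquad \rho\,dx=m^2dV_g,\qquad q=\frac{\Delta_gm}{m},\qquad h_f\,dV_g=m^{-1}H_f\,dx .$$
Let $L=-\Delta_g+q$, with Dirichlet conditions. Then $(\partial_t+L)(m\psi)=h_{f(t)}$, and the flux is $m\,\partial_\nu(m\psi)\,dS_g$. From now on $\nu$ is the outer $g$-unit normal. Scaling $(\rho,A)$ by $c$ multiplies $m$ by $\sqrt c$ and leaves $g$ and $q$ unchanged.

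Let $(\varphi_k)$ be a real orthonormal eigenbasis of $L$, with eigenvalues $\lambda_k$. Put
$$e_{\lambda,f}=\sum_{\lambda_k=\lambda}\Big(\int h_f\varphi_k\,dV_g\Big)\varphi_k .$$
This makes sense because $h_f\in L^1$. It is zero if $\lambda$ is not an eigenvalue.

**Lemma 1.** *If two bodies give the same measurement, then*
$$m_1\,\partial_\nu e^1_{\lambda,f}\,dS_{g_1}=m_2\,\partial_\nu e^2_{\lambda,f}\,dS_{g_2}\quad\text{on }S,\qquad\text{for all }\lambda\text{ and all }f\in C_c^\infty(\Gamma).\tag{1}$$

*Proof.* For $t\in(t_{2i},t_{2i+1})$, Duhamel's formula gives
$$m\psi(t)=\sum_{l\le i}\sum_\lambda e^{-\lambda t}\Big(\int\chi_l(t')^2e^{\lambda t'}dt'\Big)e_{\lambda,f_l}.$$
By Weyl's law and elliptic estimates, the series converges in $C^\infty(M)$ and is analytic for $t>t_{2i}$. In particular, the measurement is well defined for rough $\gamma$.

Suppose (1) holds for $f_1,\dots,f_{i-1}$. Then the fluxes of the two terms with $l=i$ agree on an interval, hence for all $t>t_{2i}$. The integrals of $\chi_i^2e^{\lambda t'}$ are positive, so uniqueness of Dirichlet series gives (1) for $f_i$. Induction and continuity of $f\mapsto h_f\in L^1$ finish the proof. ∎

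**Lemma 2.** *Let $d_j$ be a smooth boundary defining function of $M_j$, and let $x_0\in\Gamma$. There is a sequence of voltages $f\in C_c^\infty(\Gamma)$ along which*
$$d_jH^j_f\,dx\rightharpoonup a_j\delta_{x_0}\quad(j=1,2),\qquad a_j\ge0,\quad a_1+a_2=1 .$$

*Proof.* The fundamental theorem of calculus and the Cauchy–Schwarz inequality in a collar give, for small $\epsilon$,
$$\int_{d<\epsilon}u^2\le C\epsilon\log(1/\epsilon)\int_M(d|\nabla u|^2+u^2),\qquad u\in H^1(M).$$
By Rellich's theorem in the interior, a sequence for which the last integral is bounded is therefore precompact in $L^2$.

Fix neighbourhoods $W_j$ of $x_0$ in $M_j$, and a nonempty open set $\Gamma'\Subset\Gamma\cap W_1\cap W_2$. Take a sequence in $C_c^\infty(\Gamma')$ that is orthonormal for
$$\|f\|^2=\sum_j\Big(\int d_jH_f^j\,dx+\|u_f^j\|_{L^2}^2\Big).$$
Along it, $u^j_f\to0$ weakly in $L^2$ by Bessel's inequality, and hence strongly. Thus $\sum_j\int d_jH^j_f\to1$. Caccioppoli's inequality gives $\int_{M_j\setminus W_j}H_f^j\le C\|u_f^j\|_{L^2}^2\to0$. Now shrink the $W_j$ and take a diagonal subsequence. ∎

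We record a consequence:
$$\text{the functions }e_{\lambda,f},\ f\in C_c^\infty(\Gamma),\text{ span }\ker(L-\lambda).\tag{2}$$
Indeed, suppose $\varphi\in\ker(L-\lambda)$ is orthogonal to every $h_f$. Apply Lemma 2, with the two bodies equal, to the continuous function $\varphi/(md)$. It gives $\partial_\nu\varphi=0$ on $\Gamma$, so $\varphi=0$ by unique continuation.

For a vector density $X\in L^2$, let $z_X\in H_0^1(M)$ solve
$$\int\gamma\nabla z_X\cdot\nabla v=\int X\cdot\nabla v\qquad(v\in H_0^1(M)).\tag{3}$$

**Lemma 3 (Runge approximation).** *Assume (UC). Let $K\subset M$ be compact, with $M\setminus K$ connected and meeting $\Gamma$.*

*(a) If $X=0$ off $K$ and $\int X\cdot\nabla u_f=0$ for all $f\in C_c^\infty(\Gamma)$, then $z_X=0$ off $K$.*

*(b) If $v\in H_0^1(M)$ solves $\nabla\cdot\gamma\nabla v=0$ near $K$, then $\nabla v$ is a limit in $L^2(K)$ of gradients $\nabla u_f$ with $f\in C_c^\infty(\Gamma)$.*

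*Proof.* (a) Both sides of (3) vanish for $v=u_f$. So (3) holds whenever the trace of $v$ lies in $C_c^\infty(\Gamma)$, and (UC) applies to $M\setminus K$.

(b) For $X$ as in (a), we have $\int X\cdot\nabla v=\int\gamma\nabla v\cdot\nabla z_X=0$, since $z_X$ is supported in $K$. Apply the Hahn–Banach theorem. ∎

## 3. Power densities determine the conductivity

**Proposition 4.** *Let $\gamma_1,\gamma_2$ be bounded measurable conductivities on $M$, with $\gamma_1$ satisfying (UC). Let $\omega>0$ be smooth. If $H_f^1=\omega H_f^2$ for all $f\in C_c^\infty(\Gamma)$, then $\omega$ is constant and $\gamma_1=\omega\gamma_2$.*

*Proof.* Let $E(x)$ be the span of the covectors $du^1_{f_i}(x)$. By polarization, for almost every $x$ the assignment $du^1_{f_i}(x)\mapsto du^2_{f_i}(x)$ defines a linear isometry
$$B(x):(E(x),\gamma_1)\to(T_x^*M,\omega\gamma_2).$$
Extend it by zero on the orthogonal complement of $E(x)$. Then $B$ is bounded, and it is measurable by Gram–Schmidt. Put $P=B-I$. By density,
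$$P\,du_f^1=d(u^2_f-u_f^1),\qquad u_f^2-u_f^1\in H_0^1(M),\qquad f\in C_c^\infty(\Gamma).\tag{4}$$
We show that $P=0$.

Let $Z=(Z^{ik})$ be an antisymmetric tensor density, smooth up to the boundary. The vector density $\operatorname{div}Z=(\partial_kZ^{ik})$ is divergence free. By (4), $X=P^T\operatorname{div}Z$ therefore annihilates every $\nabla u^1_f$. Write $z[Z]=z_X$, computed with $\gamma_1$. By the De Giorgi–Nash estimates [GT, Theorems 8.16 and 8.29], $z[Z]$ is continuous on $M$, vanishes on $\partial M$, and satisfies
$$\|z[Z]\|_\infty\le C\|Z\|_{W^{1,n+1}}.$$

Apply Lemma 3(a) to small balls and half-balls and use a partition of unity. It follows that $z[Z](x)=0$ if $x\notin\operatorname{supp}Z$. If only $Z(x)=0$, then cutting $Z$ off to an $\epsilon$-ball about $x$ leaves $z[Z](x)$ unchanged, while the $W^{1,n+1}$ norm tends to zero. Hence $z[Z](x)$ depends only on $Z(x)$.

Suppose $n\ge3$. Fields of the form $Z^{ik}=\partial_lY^{ikl}$, with $Y$ totally antisymmetric and supported in a chart, take every value at $x$ and have zero divergence. So $z[Z]=0$ for all $Z$.

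Suppose $n=2$. In each chart, $z[Z]=aZ^{12}$ for a function $a$. A change of chart changes $Z^{12}$ only by a sign, so $|a|$ is globally defined. Taking $Z^{12}=1$ near a point shows that $a$ is continuous, solves $\nabla\cdot\gamma_1\nabla a=0$, and vanishes on $\partial M$. By the strong maximum principle, a positive maximum of $|a|$ would be attained on an open and closed set, which is impossible. So again $z[Z]=0$.

Now (3) says that $P\,dv$ is closed in $M^\circ$ for every $v\in H^1_0$, and hence, by locality, for every smooth $v$. In a chart put $\beta_i=P\,dx^i$. Taking $v=x^i$ and $v=x^ix^k$ gives
$$d\beta_i=0,\qquad dx^i\wedge\beta_k+dx^k\wedge\beta_i=0 .$$
The second identity gives $\beta_i=c\,dx^i$ with a single function $c$. The first gives $dc=0$. So $P=cI$ with $c$ constant. By (4), $cf$ is constant on $\partial M$ for every $f$, whence $c=0$.

Thus $B=I$. Consequently $E(x)=T_x^*M$ almost everywhere, $\gamma_1=\omega\gamma_2$, and $u_f^1=u_f^2$. Comparing the two conductivity equations gives $\gamma_2\nabla u^1_f\cdot\nabla\omega=0$ for all $f$. Hence $\nabla\omega=0$. ∎

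## 4. Transferring weights between the bodies

In Sections 4–7, all coefficients are smooth and (1) holds.

### 4.1 A wave identity

A **match** is a Riemannian isometry $\Phi:U_1\to U_2$ between open sets $U_j\subset M_j^\circ$ such that
$$q_1=q_2\circ\Phi,\qquad e^1_{\lambda,f}=e^2_{\lambda,f}\circ\Phi\quad\text{for all }\lambda,f .$$
Summing over $\lambda$ gives $h^1_f=h^2_f\circ\Phi$ on $U_1$.

Let $w_j(t,x)$ be $C^2$ functions that vanish for $t\ll0$ and satisfy
$$(\partial_t^2+L_j)w_j=F_j,\qquad w_j|_{\partial M_j}=m_j\beta .$$
Here $\beta$ is supported in $S$. The $F_j$ are either zero, or are supported in the sets $U_j$ of a match and satisfy $F_1=F_2\circ\Phi$. By Green's formula, $c_j(t)=\int w_je^j_{\lambda,f}\,dV_{g_j}$ solves
$$c_j''+\lambda c_j=\int F_je^j_{\lambda,f}\,dV_{g_j}-\int_S\beta\, m_j\,\partial_\nu e^j_{\lambda,f}\,dS_{g_j}.$$
The right side is independent of $j$, so $c_1=c_2$. Summing over $\lambda$ gives $\int w_1h^1_f\,dV_{g_1}=\int w_2h^2_f\,dV_{g_2}$.

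For complex voltages $f,f'\in C_c^\infty(\Gamma)$, write $u,u'$ for their potentials in the first body and $v,v'$ for those in the second. For one-forms put $\langle\alpha,\alpha'\rangle_j=m_j^{-1}\gamma_j\alpha\cdot\overline{\alpha'}\,dx$ and $|\alpha|_j^2=\langle\alpha,\alpha\rangle_j$. Polarization gives
$$\int w_1(t)\,\langle du,du'\rangle_1=\int w_2(t)\,\langle dv,dv'\rangle_2 .\tag{5}$$

### 4.2 Probes

A **probe** identifies regions of $M_1$ and $M_2$ by common coordinates $(y,r)$, in one of two ways.

* *Boundary probe.* Take a smooth function $r_0$ on a coordinate patch of $S$, with $|dr_0|_{g_j}<1$ for $j=1,2$. In each body, solve $|dr|_{g_j}=1$ with boundary value $r_0$ and with $r$ increasing inward. Label each ray by its foot point $y$. Put $K_t=\{r_0(y)\le r\le t\}$.
* *Interior probe.* Take a match $\Phi$ and a point $p$ of its domain. Use geodesic polar coordinates about $p$ and $\Phi(p)$, identifying directions by $d\Phi_p$. Let $K_t$ be the closed ball of radius $t$.

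A probe includes a number $t_*$ such that $K_{t_*}$ is compact, does not contain $\Gamma$, and has a neighbourhood on which the coordinates are valid in both bodies. For an interior probe, $K_{t_*}$ must lie in both interiors.

For $t<t_*$, the set $M_j\setminus K_t$ is connected, as one sees by pushing points forward along the rays. The function $r$, extended by $t_*$ outside $K_{t_*}$, is $1$-Lipschitz. So waves with sources in $\{r\le t\}$ stay in that set for $t<t_*$.

In probe coordinates, $g_j=dr^2+k_j(y,r)$. Write $\partial=\partial_r$ and $dV_{g_j}=J_j^2\,dy\,dr$, where $dy$ is a fixed smooth positive density. Then
$$-J_jL_jJ_j^{-1}=\partial^2+\mathcal A_j,$$
where $\mathcal A_j$ is a second order operator in $y$ with leading coefficients $k_j^{-1}$.

Consider formal series $\mathcal R=\sum_{l\ge0}R_l\partial^{-l}$, where each $R_l$ is a real differential operator in $y$ with coefficients smooth in $(y,r)$. They are multiplied by Leibniz' rule, $\partial^{-1}a=a\partial^{-1}-(\partial_ra)\partial^{-2}+\cdots$. There is a unique such series with
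$$L_2\mathcal R=\mathcal RL_1\tag{6}$$
and the following normalization:

* for a boundary probe, $R_0=m_2/m_1$ on the boundary, and the coefficients of the other $R_l$ vanish there;
* for an interior probe, $\mathcal R=1$ near the centre.

Indeed, write $J_2\mathcal RJ_1^{-1}=\sum\hat R_l\partial^{-l}$. Then (6) reads
$$\partial_r\hat R_0=0,\qquad 2\partial_r\hat R_1=\hat R_0\mathcal A_1-\mathcal A_2\hat R_0,$$
and in general prescribes $\partial_r\hat R_l$ in terms of the preceding coefficients. We integrate along the rays. In particular, $R_0$ is a positive function. The operator $R_1$ has order at most two, and its second order coefficients are $R_0Q$, where
$$2\partial_rQ=k_1^{-1}-k_2^{-1},\qquad Q=0\text{ at the start of each ray}.\tag{7}$$

### 4.3 The transfer estimates

Fix $t<t_*$, and put $K=K_t$ and $s=t-r$. For a smooth function $a$ on $K$, define
$$\mathcal Ra=\sum_{l\le3}R_l\partial^{-l}a,\qquad\partial^{-1}a(y,r)=\int_t^ra(y,r')\,dr' .$$
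Modulo $O(s^4)$, this is the action of the full series on Taylor series at the front $s=0$.

**Lemma 5.** *With constants independent of $f$ and $f'$,*
$$\int_Ks^l|dv|_2^2\asymp\int_Ks^l|du|^2_1\qquad(l=0,\dots,4),\tag{8}$$
$$\Big|\int_Ka\,\langle du,du'\rangle_1-\int_K(\mathcal Ra)\,\langle dv,dv'\rangle_2\Big|\le C_a\int_Ks^4\big(|du|_1^2+|du'|_1^2\big).\tag{9}$$

*Proof.* Let $t$ vary for the moment. A formal progressing wave
$$w=\sum_{l\ge0}a_l(y,r)\,\frac{(t-r)_+^l}{l!}$$
solves $(\partial_t^2+L_1)w=0$ if $2\partial_r(J_1a_l)=(\partial^2+\mathcal A_1)(J_1a_{l-1})$, with $a_{-1}=0$. At each step, $J_1a_l$ is determined up to an arbitrary function of $y$. Formal series act on progressing waves and commute with $\partial_t$. So by (6), $\mathcal Rw$ is a formal progressing wave solving the wave equation for $L_2$.

Truncate both waves after the same large index $N$. For a boundary probe, their boundary values are exactly $m_1\beta$ and $m_2\beta$ with a common $\beta$. For an interior probe, the waves coincide near the centre. Cut them off there; this produces a common source inside the match.

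The remaining errors in the two wave equations are of class $C^{N-1}$ and are supported in $\{r\le t\}$. Remove them by solving the wave equations with zero initial and boundary data. For large $N$ the corrections are $C^4$. They are supported in $\{r\le t\}$, so they are $O((t-r)_+^4)$.

Mollify in $t$, apply (5), and remove the mollification. This gives
$$\int_{K_t}\big(w+O(s^4)\big)\langle du,du'\rangle_1=\int_{K_t}\big(\mathcal Rw+O(s^4)\big)\langle dv,dv'\rangle_2 .\tag{10}$$
The remainders are independent of $f,f'$ and locally uniform in $t<t_*$. Near the centre of an interior probe the two densities are equal, so the common weight may be changed there at will.

Choose $a_0>0$, and put $E_1(t)=\int_{K_t}|du|_1^2$ and $E_2(t)=\int_{K_t}|dv|_2^2$. Since $\mathcal Rw=R_0a_0+O(s)$, identity (10) gives
$$E_2(t)\le CE_1(t)+C\int_{K_t}s|dv|_2^2=CE_1(t)+C\int_{-\infty}^tE_2(t')\,dt' .$$
As $E_1$ is nondecreasing, Gronwall's inequality gives $E_2\le CE_1$. The reverse bound follows by exchanging the bodies. Repeated integration in $t$ proves (8).

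Finally, fix $t$. Choose the free functions of $y$ successively so that $w(t,\cdot)$ and $a$ have the same Taylor expansion through order three at $s=0$. Then (10) and (8) give (9). ∎

## 5. The variance lemma

Let $x_0$ be a point of the front $\{r=t\}$ that is not on the boundary and is not the centre. Put $\eta=dr(x_0)$. For real $\xi$, call $\zeta=\eta+i\xi$ **$\gamma_j$-null** if $\gamma_j(x_0)\zeta\cdot\zeta=0$. This means that $\xi$ and $\eta$ are orthogonal and of equal length for $\gamma_j(x_0)$.

For a smooth complex function $\Psi$, define near $x_0$
$$b=\frac{\mathcal R\Psi}{\mathcal R1},\qquad D=\mathcal R|\Psi|^2-\frac{|\mathcal R\Psi|^2}{\mathcal R1}=[[\mathcal R,\Psi],\bar\Psi]1-\frac{|[\mathcal R,\Psi]1|^2}{\mathcal R1}.\tag{11}$$

**Lemma 6.** *Let $\zeta=\eta+i\xi$ be $\gamma_1$-null. There is a smooth $\Psi$ with $d\Psi(x_0)=\zeta$ for which the following hold.*

*(a) If $D=s^lD_l$ near $x_0$, with $D_l$ continuous and $l\in\{1,2,3\}$, then $D_l(x_0)\le0$.*

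*(b) If $D=O(s^3)$ and $b=\Psi+O(s^2)$ near $x_0$, then $\zeta$ is also $\gamma_2$-null.*

*Proof.* **Step 1: two potentials with almost proportional gradients.** Let $y_0=y(x_0)$, and let $\xi'$ be the $y$-component of $\xi$. Prescribe $\Psi=i\xi'\cdot(y-y_0)$ on the front near $x_0$. Since $\gamma_1\zeta\cdot\eta\ne0$, we can solve $\gamma_1\nabla\Psi\cdot\nabla\Psi=0$ in Taylor series in $s$, with $d\Psi(x_0)=\zeta$. Realize the series by Borel's lemma and extend $\Psi$ smoothly. Near $x_0$ in $K$,
$$-2s\le\operatorname{Re}\Psi\le-s/2 .$$

Put $O_\delta=\{|y-y_0|<\delta,\ 0\le s<\delta\}$, where $\delta>0$ may be taken as small as we wish. Solve the transport equations
$$2\gamma_1\nabla\Psi\cdot\nabla\alpha_l+(\nabla\cdot\gamma_1\nabla\Psi)\alpha_l=-\nabla\cdot\gamma_1\nabla\alpha_{l-1},\qquad\alpha_{-1}=0,$$
to infinite order at $s=0$. We can take $\alpha_l\in C_c^\infty(M_1^\circ)$ with $K\cap\operatorname{supp}\alpha_l\subset O_\delta$ and $\alpha_0(x_0)\ne0$. For large $\tau$ set
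$$u_\tau=\tau^{-1}e^{\tau\Psi}\sum_{l=0}^3\tau^{-l}\alpha_l .$$

Both $u_\tau$ and $\partial_\tau u_\tau$ solve the first conductivity equation with error $O(\tau^{-4})$ on $K$, and hence on a $\tau$-dependent neighbourhood of $K$. Remove the errors on that neighbourhood by corrections of size $O(\tau^{-4})$ in $H_0^1(M_1)$. Lemma 3(b) then gives voltages $f,f'$, depending on $\tau$, such that
$$\|du-du_\tau\|_{L^2(K)}+\|du'-d\partial_\tau u_\tau\|_{L^2(K)}=O(\tau^{-4}).$$

We have $du_\tau=e^{\tau\Psi}\Omega_\tau$, where $\Omega_\tau$ is a polynomial in $\tau^{-1}$ with constant term $\alpha_0\,d\Psi$. Therefore
$$d\partial_\tau u_\tau-\Psi\,du_\tau=e^{\tau\Psi}\partial_\tau\Omega_\tau=O(\tau^{-2}e^{-\tau s/2}).$$
It follows that
$$\int_Ks^l|du|_1^2\asymp\tau^{-l-1}\quad(0\le l\le4),\qquad\int_Ks^4|du'|_1^2+\int_K|du'-\Psi\,du|_1^2=O(\tau^{-5}).\tag{12}$$
The energies of $u$ and $u'$ in $K\setminus O_\delta$ are $O(\tau^{-8})$.

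**Step 2: transfer to the second body.** Take a smooth $a\ge0$ that vanishes on $O_\delta$ and equals $1$ off $O_{2\delta}$. Apply (9) with the bodies exchanged. The transferred weight also vanishes on $O_\delta$, because it is obtained by differentiating in $y$ and integrating from the front. With (8) and (12), this gives
$$\int_{K\setminus O_{2\delta}}\big(|dv|_2^2+|dv'|_2^2\big)=O(\tau^{-5}),\qquad\int_{O_{2\delta}}s^l|dv|_2^2\asymp\tau^{-l-1}\quad(0\le l\le3).\tag{13}$$

Now expand $|du'-\Psi\,du|_1^2$ and apply (9) with the three weights $1$, $\Psi$ and $|\Psi|^2$. Use (13) to discard $K\setminus O_{3\delta}$, and complete the square. With $\Theta=dv'-b\,dv$, we obtain
$$\int_{O_{3\delta}}(\mathcal R1)\,|\Theta|_2^2+\int_{O_{3\delta}}D\,|dv|_2^2=O(\tau^{-5}).\tag{14}$$

**Step 3: proof of (a).** Suppose $D_l(x_0)>0$. For small $\delta$, the first term of (14) is nonnegative, and the second is at least $c\tau^{-l-1}\ge c\tau^{-4}$. This is a contradiction.

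**Step 4: proof of (b).** Here (13) and (14) give $\|\Theta\|^2=O(\tau^{-4})$, with norms in $L^2(O_{3\delta})$. Put $Y=\gamma_2\nabla b$. Since $v$ and $v'$ solve the second conductivity equation,
$$d\Theta=-db\wedge dv,\qquad\nabla\cdot(\gamma_2\Theta)=-Y\cdot\nabla v .$$
Hence
$$(Y\cdot\nabla b)\,dv=-\iota_Yd\Theta-\big(\nabla\cdot(\gamma_2\Theta)\big)\,db .$$

Suppose $\zeta=db(x_0)$ is not $\gamma_2$-null. Then, for small $\delta$, we have $dv=\mathcal D\Theta$ on $O_{3\delta}$, where $\mathcal D$ is a first order differential operator independent of $\tau$.

Let $\mu=s\chi$, where $\chi$ is a cutoff supported in $O_{3\delta}$ and equal to $1$ on $O_{2\delta}$. Differentiate the equation for $v$ and test with $\mu^4\overline{\partial_iv}$. This gives $\|\mu^2\nabla^2v\|\le C\|\mu\,dv\|$. Integrating $\mathcal D$ by parts, with no boundary terms because $\mu=0$ on the front, we get
$$\|\mu\,dv\|^2=\int\mu^2\,\mathcal D\Theta\cdot\overline{dv}\le C\|\Theta\|\big(\|\mu\,dv\|+\|\mu^2\nabla^2v\|\big)\le C\|\Theta\|\,\|\mu\,dv\| .$$
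So $\|\mu\,dv\|^2=O(\tau^{-4})$. But (13) gives $\|\mu\,dv\|^2\ge c\tau^{-3}$, a contradiction. ∎

## 6. Local determination

### 6.1 The metric

**Lemma 7.** *For every probe, $g_1=g_2$ on $\{r<t_*\}$.*

*Proof.* We have $\mathcal Ra=R_0a-sR_1a+O(s^2)$. By (11),
$$D=-2sR_0\,Q(d_y\Psi,d_y\bar\Psi)+O(s^2).$$
Lemma 6(a) gives $Q(\xi',\xi')\ge0$. The map $\xi\mapsto\xi'$ takes the $\gamma_1$-orthogonal complement of $dr$ onto the cotangent space of the front. Hence $Q\ge0$ at every interior point of every front.

By (7), exchanging the bodies replaces $Q$ by $-Q$. Thus $Q=0$, and (7) gives $k_1=k_2$. ∎

An isometry that fixes the boundary patch, or extends the match, carries rays to rays. So further probes inside the region of Lemma 7 identify the two bodies in the same way.

### 6.2 The next two coefficients

Once $g_1=g_2=g$, equation (6) becomes $[\Delta_g,\mathcal R]=q_2\mathcal R-\mathcal Rq_1$. We solve it by symbols. Give $\partial_{x^i}$ the symbol $\eta_i$, so that the composition of symbols $a$ and $\tilde a$ is $\sum_\alpha\frac1{\alpha!}\partial_\eta^\alpha a\,\partial_x^\alpha\tilde a$. Let $\mathcal X$ be the Hamilton field of $|\eta|_g^2$.

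Seek a symbol $\sigma_0+\sigma_1+\cdots$, with $\sigma_l$ homogeneous of degree $-l$, on a conic neighbourhood of the covectors $dr$. The equation prescribes $\mathcal X\sigma_l$ in terms of the preceding terms. In particular,
$$\mathcal X\sigma_0=0,\qquad\text{and}\qquad\mathcal X\sigma_1=q_2-q_1\ \text{ if }\sigma_0=1.\tag{15}$$
For a boundary probe, impose $\sigma_0=m_2/m_1$ and $\sigma_l=0$ for $l\geq1$ over the boundary. For an interior probe, impose $\sigma_0=1$ and $\sigma_l=0$ for $l\ge1$ near the centre.

Taylor expansion in the tangential variables $\eta'$ at $\eta'=0$ turns this symbol into a formal series satisfying (6) and the normalization. By uniqueness, that series is $\mathcal R$.

A symbol $a$ of degree $-l$ involves only the powers $\partial^{-k}$ with $k\ge l$. It acts on the function $1$ as $a(x,dr)(-s)^l/l!+O(s^{l+1})$. To leading order, commuting with $\Psi$ differentiates a symbol in $\eta$ in the direction $d\Psi$. Let primes on symbols denote $\eta$-derivatives, evaluated at $(x,dr)$. Then (11) gives
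$$D=s^2\Big(\tfrac12\sigma_0''(d\Psi,d\bar\Psi)-\frac{|\sigma_0'\,d\Psi|^2}{\sigma_0}\Big)+O(s^3)=-\tfrac12s^2\sigma_0^2\,(1/\sigma_0)''(d\Psi,d\bar\Psi)+O(s^3).\tag{16}$$
If $\sigma_0=1$, it gives
$$b=\Psi+O(s^2),\qquad D=-\tfrac16s^3\,\sigma_1''(d\Psi,d\bar\Psi)+O(s^4).\tag{17}$$

**Lemma 8.** *Suppose $g_1=g_2$ on a small coordinate half-ball $B^+$ with flat face $\Sigma$. Let $\mathcal C$ be an open convex cone of covectors. Let $\sigma$ be smooth on $B^+\times\mathcal C$, homogeneous of degree $-1$, and zero over $\Sigma$.*

*Suppose that for each $(x,\eta)\in(B^+\setminus\Sigma)\times\mathcal C$ there is a probe, compatible with this identification of the bodies, such that $r(x)<t_*$, $dr(x)=\eta/|\eta|_g$, and $\sigma_0=1$, $\sigma_1=\sigma$ near $(x,\eta)$. Then $q_1=q_2$ on $B^+$.*

*Proof.* By (17) and Lemma 6, every $\gamma_1$-null $\zeta=\eta+i\xi$ with $\eta\in\mathcal C$ is $\gamma_2$-null and satisfies $\sigma''(\zeta,\bar\zeta)\ge0$. Exchanging the bodies replaces $\sigma$ by $-\sigma$, by (15). We may then apply Lemma 6(a) to the same $\zeta$. Hence
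$$\sigma''(\eta,\eta)+\sigma''(\xi,\xi)=0 .$$
By homogeneity $\sigma''(\eta,\eta)=2\sigma$, so $\sigma''(\xi,\xi)=-2\sigma$.

Put $G(\eta)=\rho_1^{-1}\gamma_1\eta\cdot\eta$ and $V=G\sigma$. Since $G'(\eta)\xi=0$ and $G(\xi)=G(\eta)$,
$$V''(\xi,\xi)=2G\sigma+G\sigma''(\xi,\xi)=0 .$$
Also $V''\eta=0$, because $V$ is homogeneous of degree one. So $V''=0$, and $V$ is linear in $\eta$.

Identify vectors and covectors by $g$. Then $V$ is a smooth one-form vanishing at the points of $\Sigma$, and $G$ is a Riemannian metric. Equation (15) becomes
$$2(\nabla V)(\eta,\eta)=(q_2-q_1)\,G(\eta)+V(\eta)\,\frac{\mathcal XG}{G}.$$
Evaluate this on finitely many directions in the cone whose squares form a basis of the symmetric tensors. We obtain
$$\partial_iV_k+\partial_kV_i=(q_2-q_1)G_{ik}+C_{ik}^lV_l,\tag{18}$$
with smooth coefficients $C^l_{ik}$.

The $G$-trace-free part of (18) is a homogeneous linear system for $V$. Its principal part is the conformal Killing operator. The symbol of that operator is injective, because a symmetrized product of two real covectors is never definite. Thus normal derivatives of $V$ are expressed through $V$ and its tangential derivatives. It follows that $V$ vanishes to infinite order on $\Sigma$.

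If $n=2$, then in isothermal coordinates for $G$ the system gives $|\bar\partial(V_1+iV_2)|\le C|V|$. Extend $V$ by zero across $\Sigma$. Carleman's unique continuation theorem gives $V=0$.

If $n\ge3$, Euclidean conformal Killing fields are polynomials of degree at most two. So the twice differentiated system is injective on third derivatives, and
$$|\nabla^3V|\le C(|V|+|\nabla V|+|\nabla^2V|).$$
Gronwall's inequality along segments from $\Sigma$ gives $V=0$.

In both cases, (18) gives $q_1=q_2$. ∎

### 6.3 Starting and extending a match

**Proposition 9.** *Let $y_0\in S$. After multiplying $(\rho_2,A_2)$ by a constant, $m_1=m_2$ on $S$ near $y_0$. There is then a match on the interior of a neighbourhood of $y_0$, and it extends by the identity to the boundary.*

*Proof.* Use the boundary probe with $r_0=|y-y_0|^2$ and $t_*>0$ small. By Lemma 7, we may identify neighbourhoods of $y_0$, fixing the boundary, so that $g_1=g_2=g$. Use boundary normal coordinates $(y,x_n)$ there.

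We first check that probes exist in every inward direction. Fix $y_1$ near $y_0$ and a covector $\eta$ with $\eta_n>0$, and put $x=(y_1,\epsilon)$. Extend $g$ across the boundary. Follow the geodesic through $(x,\eta)$ backward to the point $p$ at height $-\epsilon$. Take $r=\operatorname{dist}(p,\cdot)$ and $t_*=2r(x)$. After dilation by $1/\epsilon$, this converges smoothly to a Euclidean half-space with an exterior point source, for which all rays are transversal to the boundary. So for small $\epsilon$, locally uniformly in $(y_1,\eta)$, it is a boundary probe with $dr(x)=\eta/|\eta|_g$.

The function $1/\sigma_0$ has degree zero, so $(1/\sigma_0)''(\eta,\eta)=0$. By (16) and Lemma 6(a),
$$(1/\sigma_0)''(\xi,\xi)\ge0\qquad\text{whenever }\gamma_1(x)\xi\cdot\eta=0 .$$
Let $\omega=m_1/m_2$ on the boundary. By (15), $1/\sigma_0(x,\eta)$ is the value of $\omega$ at the foot of the backward geodesic. Hence, smoothly in $\eta$,
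$$1/\sigma_0(x,\eta)=\omega(y_1)-\epsilon F(\eta)+O(\epsilon^2),\qquad F(\eta)=\frac{g(d_y\omega(y_1),\eta)}{\eta_n}.$$
Letting $\epsilon\to0$, we find that $F''(\xi,\xi)\le0$ whenever $\eta_n>0$ and $\gamma_1(y_1)\xi\cdot\eta=0$.

Let $\alpha$ be any $\gamma_1(y_1)$-unit covector with $\alpha_n=0$. Choose $\beta$ with $\beta_n>0$ so that $\alpha,\beta$ are $\gamma_1(y_1)$-orthonormal. For $|\vartheta|<\pi/2$, take $\eta=\beta\cos\vartheta+\alpha\sin\vartheta$ and $\xi=d\eta/d\vartheta$. Then
$$F''(\xi,\xi)=\frac{d^2}{d\vartheta^2}F(\eta)=\frac{g(d_y\omega,\alpha)}{\beta_n}\,\frac{d^2}{d\vartheta^2}\tan\vartheta .$$
This changes sign unless $g(d_y\omega,\alpha)=0$. So $\omega$ is constant near $y_0$. Rescale the second body to make $\omega=1$. This preserves (1).

Now $\sigma_0=1$. By (15),
$$\sigma_1(x,\eta)=\frac1{2|\eta|_g}\int(q_2-q_1)\,d\ell,\tag{19}$$
where the integral is along the backward geodesic from $x$ to the boundary. Lemma 8 applies with a narrow cone about the inward conormal, and gives $q_1=q_2$ near $y_0$.

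The functions $e^1_{\lambda,f}$ and $e^2_{\lambda,f}$ now solve the same elliptic equation on a fixed half-ball. By (1), they have the same Cauchy data. So they coincide there. ∎

**Proposition 10.** *Let $\Phi$ be a match on the ball $B(p,\delta)$. Assume that the closed balls of radius $4\delta$ about $p$ and $\Phi(p)$ lie in the interiors, and that $4\delta$ is below the convexity radius on these balls. Then every $x_*\in\partial B(p,\delta)$ lies in the domain of a match.*

*Proof.* Apply Lemma 7 to the interior probe centred at $p$ with $t_*=3\delta$. This extends $\Phi$ to an isometry of $B(p,3\delta)$, by which we identify the two balls.

Let $(x,\eta)$ be close to the outward conormal at $x_*$. The backward geodesic of length $\delta$ ends at a point $p'$ close to $p$. The interior probe centred at $p'$, with $t_*=2\delta$, has $dr(x)=\eta/|\eta|_g$ and $\sigma_0=1$. Since $q_1=q_2$ near $p$, its $\sigma_1$ is given near $(x,\eta)$ by (19), integrated over length $\delta$. This function vanishes when $x\in\partial B(p,\delta)$, because the geodesic then stays in the closed ball.

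Lemma 8, applied on the outer side of the sphere, gives $q_1=q_2$ near $x_*$. Unique continuation from $B(p,\delta)$ gives $e^1_{\lambda,f}=e^2_{\lambda,f}$ on a fixed neighbourhood of $x_*$. ∎

## 7. Proof of Theorem 1

We have already seen that equivalent bodies give equal measurements. Conversely, assume (1), and normalize the second body as in Proposition 9.

Put $\mathcal E_j(x)=(e^j_{\lambda,f}(x))_{\lambda,f}$. Eigenfunction expansions of functions in $C_c^\infty(M_j^\circ)$ converge uniformly. So by (2), $\mathcal E_j$ is injective and nowhere zero on $M_j^\circ$. It vanishes on $\partial M_j$. Every match satisfies $\mathcal E_2\circ\Phi=\mathcal E_1$. Therefore the union of all matches is a match $\Phi:U_1\to U_2$. It is nonempty by Proposition 9.

Suppose $U_1\ne M_1^\circ$. Take points $p_i\in U_1$ converging to some $x_1\in M_1^\circ\setminus U_1$. Along a subsequence, $\Phi(p_i)\to x_2$. Since $\mathcal E_2(x_2)=\mathcal E_1(x_1)\ne0$, the point $x_2$ is interior. For large $i$, Proposition 10 therefore applies with $p=p_i$ and $\delta=\operatorname{dist}(p_i,M_1\setminus U_1)$. The sphere $\partial B(p,\delta)$ contains a point outside $U_1$, which is a contradiction. So $U_1=M_1^\circ$, and by symmetry $U_2=M_2^\circ$.

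The isometry $\Phi$ extends to the metric completions $M_j$. It preserves distance to the boundary and normal geodesics, so boundary normal coordinates show that the extension is a diffeomorphism. From $h_f^1=h_f^2\circ\Phi$ we obtain
$$H_f^1\,dx=\omega\,\Phi^*(H_f^2\,dx),\qquad\omega=\frac{m_1}{m_2\circ\Phi}.\tag{20}$$

*The map $\Phi$ fixes $\Gamma$.* Insert the sequence of Lemma 2 into (20). The limits $a_1\delta_{x_0}$ and $a_2\delta_{x_0}$ correspond under $\Phi$ up to a positive factor, and they are not both zero. So $\Phi(x_0)=x_0$.

*The map $\Phi$ fixes $S$.* Let $y\in S$. By (1) and (2), there is $c_y>0$ such that $\partial_\nu\varphi(\Phi(y))=c_y\,\partial_\nu\varphi(y)$ for every eigenfunction $\varphi$ of $L_2$. For $n<p<\infty$, the span of the eigenfunctions is dense in $L^p$. Applying $L_2^{-1}$ shows that it is dense in $W^{2,p}\cap W_0^{1,p}$, which embeds in $C^1$. So the identity holds for every smooth $\varphi$ vanishing on the boundary. This forces $\Phi(y)=y$.

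Pull the second body back by $\Phi$, and apply Proposition 4 to (20). Then $\omega$ is constant and $\gamma_1=\omega\gamma_2$. Since $\omega(y_0)=1$, we get $\gamma_1=\gamma_2$ and $m_1=m_2$. Together with $g_1=g_2$, this gives $\rho_1=\rho_2$ and $A_1=A_2$. ∎

## 8. Rough conductivities and the Euclidean case

### Proof of Theorem 2

We use the following theorem of the boundary control method [KKL, Section 4.4].

> Let $-\Delta_{g_j}+q_j$ be Dirichlet operators with smooth real coefficients on compact connected manifolds sharing a nonempty open boundary set $\Gamma$. Suppose they have the same eigenvalues, and orthonormal eigenbases with the same normal derivatives on $\Gamma$. Then there is an isometry $\Phi$, equal to the identity on $\Gamma$, with $q_1=q_2\circ\Phi$.

Assume that $\gamma_1$ satisfies (UC). For $x,y\in\Gamma$, put
$$N^j_\lambda(x,y)=\sum_{\lambda_k^j=\lambda}\partial_\nu\varphi_k^j(x)\,\partial_\nu\varphi_k^j(y),\qquad\theta=\frac{m_2\,dS_{g_2}}{m_1\,dS_{g_1}} .$$
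Insert into (1) the sequence of Lemma 2 concentrating at $x$. This gives
$$a_1'(x)\,N^1_\lambda(x,y)=a_2'(x)\,\theta(y)\,N_\lambda^2(x,y)\qquad\text{for all }\lambda\text{ and }y,$$
where $a_1'(x),a_2'(x)\geq0$ are not both zero. By Hopf's lemma, $N^j_\lambda>0$ when $\lambda$ is the first eigenvalue of $L_j$. So both numbers are positive, and
$$N^1_\lambda(x,y)=c(x)\,\theta(y)\,N^2_\lambda(x,y)$$
for a positive function $c$.

Symmetry of the kernels gives $c(x)\theta(y)=c(y)\theta(x)$. The leading term of the Dirichlet heat kernel at the boundary is the half-space kernel (see [Gr]), so
$$\sum_\lambda e^{-\lambda t}N^j_\lambda(x,x)\sim(4\pi)^{-n/2}\,t^{-n/2-1}\qquad(t\downarrow0).$$
This gives $c(x)\theta(x)=1$. Hence $\theta$ is constant and $N_\lambda^1=N_\lambda^2$. Rescale the second body so that $\theta=1$.

Within each eigenspace, the normal derivatives of a basis are linearly independent on $\Gamma$, by unique continuation. Equality of the kernels therefore shows that the multiplicities agree, and that the normal derivatives agree after an orthogonal change of basis. The quoted theorem supplies $\Phi$.

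On $\Gamma$ we now have $dS_{g_1}=dS_{g_2}$ and $m_1=m_2$. By (1) and unique continuation, $e^1_{\lambda,f}=e^2_{\lambda,f}\circ\Phi$. An $L^1$ function is determined by its eigenfunction coefficients, so (20) holds, with $\omega=1$ on $\Gamma$. Proposition 4 finishes the proof as in Section 7. ∎

### Property (UC) is generic

Fix a smooth conductivity $\gamma_0$ and $\Lambda>1$. The conductivities with $\Lambda^{-1}\gamma_0\le\gamma\le\Lambda\gamma_0$ form a complete metric space in $L^1$, in which the smooth ones are dense.

It suffices to test (UC) on countably many sets $W$, namely the connected finite unions of members of a countable base of connected open sets. Fix such a $W$ meeting $\Gamma$, and an integer $N$. Consider those $\gamma$ for which (UC) has a counterexample $z$ with $\|z\|_{H^1(M)}\le N$ and $\|z\|_{L^2(W)}=1$. This set is closed, by weak compactness and Rellich's theorem. It contains no smooth conductivity, so it is nowhere dense. Hence (UC) fails only on a meagre set.

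### Proof of the Corollary

Either hypothesis makes $D\Phi\,D\Phi^T$ scalar, so $\Phi$ is conformal. It fixes $\Gamma$ and preserves the inward side, so $D\Phi=I$ on $\Gamma$.

If $n=2$, then $\Phi(z)-z$ is holomorphic and vanishes on a boundary arc, so it is zero. If $n\ge3$, then $\Phi$ is a Möbius map by Liouville's theorem. Inversion at a point of $\Gamma$ conjugates it to a translation. That translation has fixed points, so $\Phi$ is the identity. ∎

## References

[AKS] N. Aronszajn, A. Krzywicki, J. Szarski, *A unique continuation theorem for exterior differential forms on Riemannian manifolds*, Ark. Mat. 4 (1962).

[Al] G. Alessandrini, *Strong unique continuation for general elliptic equations in 2D*, J. Math. Anal. Appl. 386 (2012).

[Ch] Y. Chang, *Identifiability of electrical and heat transfer parameters using coupled boundary measurements*, arXiv:1603.01754.

[DKN] T. Daudé, N. Kamran, F. Nicoleau, *Non-uniqueness results for the anisotropic Calderón problem with data measured on disjoint sets*, arXiv:1510.06559; see also arXiv:1701.09056.

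[Gr] P. Greiner, *An asymptotic expansion for the heat equation*, Arch. Rational Mech. Anal. 41 (1971).

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[HLYZ] T. Helin, M. Lassas, L. Ylinen, Z. Zhang, *Inverse problems for heat equation and space–time fractional diffusion equation with one measurement*, J. Differential Equations 269 (2020).

[KKL] A. Katchalov, Y. Kurylev, M. Lassas, *Inverse Boundary Spectral Problems*, Chapman & Hall/CRC, 2001.

[KLS] K. Krupchyk, M. Lassas, S. Siltanen, *Determining electrical and heat transfer parameters using coupled boundary measurements*, arXiv:1012.3099.

[KV] R. Kohn, M. Vogelius, *Determining conductivity by boundary measurements*, Comm. Pure Appl. Math. 37 (1984).

[LO1] M. Lassas, L. Oksanen, *An inverse problem for a wave equation with sources and observations on disjoint sets*, Inverse Problems 26 (2010).

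[LO2] M. Lassas, L. Oksanen, *Inverse problem for the Riemannian wave equation with Dirichlet data and Neumann data on disjoint sets*, Duke Math. J. 163 (2014).

[LTU] M. Lassas, M. Taylor, G. Uhlmann, *The Dirichlet-to-Neumann map for complete Riemannian manifolds with boundary*, Comm. Anal. Geom. 11 (2003).

[MB] F. Monard, G. Bal, *Inverse anisotropic conductivity from power densities in dimension $n\ge3$*, arXiv:1208.6029.

[O1] OpenAI, *Smooth anisotropic uniqueness in the Calderón problem from one boundary patch*, preprint, September 2026, github.com/openai/math.

[O2] OpenAI, *Nonuniqueness for bounded measurable scalar conductivities in three dimensions*, preprint, September 2026, github.com/openai/math.

[Y] L. Ylinen, *Uniqueness and nonuniqueness in the disjoint data inverse problem: a sharp spectral threshold*, arXiv:2610.00871.
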